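\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rep}{rep}

\title{Bounded Delay Predictions for Dynamic Problems:\\ From Conditional Lower Bounds to Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-delayed prediction tells a dynamic algorithm its whole request sequence in advance, up to moving each request by at most $d$ positions. Henzinger, Saha, Seybold and Ye showed that a lower bound survives such predictions if it comes from the OMv conjecture through a reduction of a special, local form. We prove two equivalences that need neither a conjecture nor a special reduction. Both hold up to polylogarithmic factors.

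(1) For every problem with cyclic updates, and for worst-case time, a $d$-delayed prediction is worth exactly as much as knowing a set of $d$ requests from which all requests will be drawn. (2) For reachability, shortest paths, matching and flow, and also for amortized time, it is worth exactly as much as knowing $d$ vertices between which up to $d$ arbitrary edges come and go. In particular, reachability with delay $d$ is equivalent to a prediction-free problem on $d$ vertices.

The time per request for reachability was known to lie between $d^{1-o(1)}$, under OMv, and $\tO(d^2)$. We obtain the upper bound $\tO(d^{1.407})$ and, under a hinted variant of OMv, the lower bound $d^{5/4-o(1)}$. We also show, under OMv, that (1) is false for amortized time.
\end{abstract}

\section{Introduction}

A dynamic algorithm with predictions may preprocess a forecast of its updates and queries. If the forecast is perfect, all answers can be computed in advance. The bounded delay model measures what is lost when the forecast contains the right requests but misplaces each of them by up to $d$ positions.

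The main lower bound in this model is due to Henzinger, Saha, Seybold and Ye~\cite[Theorem~1.2 and Section~6]{HSSY}. It concerns \emph{locally reducible} problems. Such a problem has a reduction from Online Matrix-Vector multiplication (OMv)~\cite{HKNS} in which every round selects its requests from one fixed block of $u$ updates and $q$ queries. The updates must be cyclic, meaning that a constant number of copies of an update cancel. The theorem states that the resulting OMv lower bound persists for predictions of delay $O(u+q)$. For reachability, this excludes update time $d^{1-\eps}$ together with query time $d^{2-\eps}$.

The theorem transfers one kind of lower bound. It does not apply to a reduction that chooses its updates from a large universe or repeats them unevenly. For reachability it leaves the time per request anywhere between $d$ and $d^2$. It also depends on a conjecture, at a time when several central conjectures of fine-grained complexity have been refuted~\cite{AV26}. We therefore ask:
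\begin{center}
\emph{Which prediction-free problem is exactly as hard as the problem with delay $d$?}
\end{center}

\subsection{Contribution and Paper Outline}

\paragraph*{Warm Up: Assignments with Delay One}
Cyclic updates are what makes a small delay useful. In Section~\ref{sec:prelim} we show that Langerman's problem, with its original assignment updates, keeps its full OMv lower bound at delay $1$. The bound in~\cite{HSSY} is for a cyclic variant at delay $\Theta(\sqrt n)$.

\paragraph*{Cyclic Problems: Delay Is Equivalent to a Menu}
A \emph{menu} is a set of requests, announced in advance, from which all requests are drawn. It says nothing about their order or frequency.

\begin{theorem}[Informal, cf.\ Theorems~\ref{thm:menu} and~\ref{thm:converse}]\label{thm:one}
Let $\cP$ be any problem with cyclic updates. Up to polylogarithmic factors, $\cP$ has the same worst-case update and query times with $d$-delayed predictions as with a menu of size $d$.
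\end{theorem}

Thus every worst-case lower bound whose hard instances use $N$ distinct requests, fixed at preprocessing time, survives delay $\tO(N)$. Local reductions from OMv are the special case $N\le u+q$. One would like the same theorem for amortized time. Appendix~\ref{sec:amortized} shows that, under OMv, this is false by a polynomial factor.

\paragraph*{Linkable Problems: The Menu Does Not Help Either}
Arbitrary edge updates among $k$ vertices need a menu of size $k^2$. In Section~\ref{sec:link} we reduce the delay from $k^2$ to $\tO(k)$ for \emph{linkable} graph problems, by routing the updates through a switching network. This argument also covers amortized time. Section~\ref{sec:examples} shows that reachability, strong connectivity, weighted shortest paths, maximum flow and maximum matching are linkable.

\begin{theorem}[Informal, cf.\ Theorem~\ref{thm:link} and Corollary~\ref{cor:exact}]\label{thm:two}
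Up to polylogarithmic factors, a linkable problem with $d$-delayed predictions is equivalent to the following prediction-free problem. Preprocess a graph with $d$ marked vertices, then maintain it while arbitrary edges between marked vertices are inserted and deleted again, at most $d$ being present at a time. For reachability, the graph may be taken to have only $d$ vertices.
\end{theorem}

Starting from the empty graph gives the ordinary fully dynamic problem. So on graphs with $n$ vertices and $m$ edges, predictions of delay $\tO(n+m)$ are useless for these problems, whatever their true complexity is.

\paragraph*{Dynamic Algorithms with Predictions}
Section~\ref{sec:alg} proves the algorithmic direction of both equivalences. Combined with the bounds of van den Brand, Nanongkai and Saranurak~\cite{BNS}, the equivalences give Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
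\hline
Problem & \multicolumn{2}{c|}{Upper Bounds} & \multicolumn{2}{c|}{Lower Bounds}\\ \hline
 & \cite{HSSY} & Thm.~\ref{thm:upper} & \cite{HSSY}, OMv & Cor.~\ref{cor:hinted}, hinted\\ \hline
Reachability, transitive closure & $d^2$ & $d^{1.407}$ & $d^{1-o(1)}$ & $d^{5/4-o(1)}$\\
Maximum matching size & -- & $d^{1.407}$ & $d^{1-o(1)}$ & $d^{5/4-o(1)}$\\
Weighted shortest paths & $d^2$ & -- & $d^{1-o(1)}$ & $d^{5/4-o(1)}$\\ \hline
\end{tabular}
\caption{Worst-case time per request with delay $d$ and polynomial preprocessing, omitting logarithmic factors. The last column assumes the uMv-hinted uMv conjecture at $(\tau_1,\tau_2)=(3/4,1/2)$, which is a different assumption from OMv.}\label{tab}
\end{table}

\paragraph*{What Is Not Proved}
The prediction-free problem in Theorem~\ref{thm:two} does not delete edges of the preprocessed graph. We do not prove equivalence with unrestricted edge updates on a \emph{dense} $d$-vertex graph. We also prove no unconditional polynomial lower bound: the equivalences are unconditional, but the last column of Table~\ref{tab} is not.

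\paragraph*{Related Work}
Van den Brand, Forster, Nazari and Polak~\cite{BFNP} independently proved an OMv bound for partially dynamic transitive closure with delayed predictions. They and Liu and Srinivas~\cite{LS}, building on Peng and Rubinstein~\cite{PR}, turn incremental algorithms into fully dynamic ones when deletion times are predicted. Later work gives algorithms for particular incremental problems~\cite{MMNNS,Deng}. We know of no earlier equivalence between the delay model and a prediction-free model.

Our tools are classical. The checkpoints in Section~\ref{sec:menu} follow the logarithmic method and its background rebuilding~\cite{BS,OvL}. The network in Section~\ref{sec:link} is Cantor's~\cite{Cantor}; switching networks also appear in static hardness reductions, for example in~\cite{CDNW}. Periodic predictions, and the time windows of Section~\ref{sec:alg}, come from~\cite{HSSY}.

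\section{Preliminaries and Assignments with Delay One}\label{sec:prelim}

A \emph{request} is an update or a query. We work on the word RAM with instances of size $n$. Sequence lengths, parameters, weights and running times, including preprocessing, are polynomial in $n$, and $\tO$ hides factors polylogarithmic in $n$. Randomized algorithms face a sequence that is fixed in advance. The simulations in Theorems~\ref{thm:menu}, \ref{thm:link} and~\ref{thm:converse} are deterministic and never use an answer to choose a request, so they preserve the error probability of each query.

\begin{definition}[Delay Algorithm, after \cite{HSSY}]
A prediction $\hat\rho$ is \textbf{$d$-delayed} for a request sequence $\rho$ of the same length if some permutation $\pi$ satisfies $\rho_t=\hat\rho_{\pi(t)}$ and $|\pi(t)-t|\le d$ for all $t$. A \textbf{$d$-delay algorithm} preprocesses an instance, $\hat\rho$ and $d$. It then serves online any $\rho$ for which $\hat\rho$ is $d$-delayed.
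\end{definition}

\begin{definition}[Menu Algorithm]
An \textbf{$N$-menu algorithm} preprocesses an instance and a set of at most $N$ requests. It then serves online any sequence of requests from this set.
\end{definition}

\begin{definition}[Cyclic Problem]
Let $C$ be a constant. A problem is \textbf{$C$-cyclic} if every update $x$ has an order $\ord(x)\le C$ such that the answer to a query depends only on the initial instance and on the number of earlier occurrences of each $x$ modulo $\ord(x)$.
\end{definition}

This restates the cyclic update condition of~\cite{HSSY}. Graph problems under \emph{edge flips}, which insert an absent edge and delete a present one, are $2$-cyclic.

An algorithm with parameter $\kappa$ (its delay, menu size or number of terminals) has \emph{amortized} update time $U$ and query time $Q$ if every prefix with $a$ updates and $b$ queries takes time at most $(a+\kappa)U+bQ$. We assume $U,Q\ge1$.

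\begin{lemma}\label{lem:block}
Let $\hat\rho$ consist of $R$ copies of a block $B$ with $|B|\le d$. Let $\rho$ consist of fewer than $R$ permutations of $B$, followed by an ordering of a sub-multiset of $B$. Then a $d$-delay algorithm with prediction $\hat\rho$ serves $\rho$ correctly and within its time bounds.
\end{lemma}
\begin{proof}
Extend $\rho$ to $R$ permutations of $B$. Every request can be matched within its own block, so $\hat\rho$ is $d$-delayed for the extension. An online algorithm treats $\rho$ as it treats this prefix of the extension.
\end{proof}

We also use \emph{versions} of an algorithm. Store the memory cells written after preprocessing in a persistent balanced search tree~\cite{DSST}. A version is a pointer to a root. It can be copied in constant time, and any copy can be continued at cost $O(\log n)$ per step. The \emph{history} of a version is the request sequence that produced it.

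We use OMv in the following form.

\begin{theorem}[{\cite[Theorem~2.2]{HKNS}}]\label{thm:omv}
Let $\gamma,\eps>0$ be constants. Under the OMv conjecture, no algorithm preprocesses a Boolean $\lfloor k^\gamma\rfloor\times k$ matrix in polynomial time and then multiplies it by polynomially many online vectors in amortized time $O(k^{\gamma+1-\eps})$ each, with error probability at most $1/3$.
\end{theorem}

\subsection{Langerman's Problem with Delay One}

In Langerman's problem, an update assigns an integer to one of $n$ array cells, and a query asks whether some nonempty prefix sums to zero.

\begin{proposition}
Under the OMv conjecture, no $1$-delay algorithm for Langerman's problem has amortized update and query time $O(n^{1/2-\eps})$, for any constant $\eps>0$.
\end{proposition}
\begin{proof}
We adapt the array of~\cite{HKNS}. For a $k\times k$ matrix $M$, it consists of a cell $A_0$ followed by $k$ rows, so $n=\Theta(k^2)$. Row $i$ starts with a cell $\alpha_i$ and ends with a cell $\beta_i$. In between, for $j=1,\dots,k$, it has the two entries $1,1$ if $M_{ij}=1$ and the two entries $2,0$ otherwise.

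Given a vector $u$, set $(\alpha_i,\beta_i)$ to $(0,-2k)$ if $u_i=1$ and to $(2k,-4k)$ otherwise. Every row sums to zero. For $j\le k$, a prefix of row $i$ sums to $2j-1$ exactly when $u_i=M_{ij}=1$. So assigning $A_0=1-2j$ and querying returns $(M^\top u)_j$.

For each round, predict the two possible assignments to each $\alpha_i$ and $\beta_i$ consecutively, and then the $k$ assignments to $A_0$ with their queries. The true sequence orders each pair so that the desired value comes second. The delay is $1$ and a round has $6k$ requests. Theorem~\ref{thm:omv} with $\gamma=1$ completes the proof.
\end{proof}

\section{Cyclic Problems: Lower Bounds from Menus}\label{sec:menu}

A prediction fixes how often each update occurs, whereas a menu allows one update to be repeated forever. We keep a hierarchy of checkpoints, each obtained from an older one by applying only the net change. The history of a checkpoint then contains every update only a few times.

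\begin{theorem}\label{thm:menu}
Let $\cP$ be $C$-cyclic, let $N\ge2$, and let $1\le L\le\lceil\log_2N\rceil$ be an integer. Suppose $\cP$ has a $CLN$-delay algorithm $\cA$ with worst-case update time $U$ and query time $Q$. Then, on instances of the same size, $\cP$ has an $N$-menu algorithm with worst-case update time $O(LN^{1/L}U\log n)$ and query time $O(Q\log n)$.
\end{theorem}

\begin{proof}
Let $B$ contain $L(C-1)$ copies of each update on the menu and one copy of each query on the menu. Then $|B|\le CLN$. Preprocess $\cA$ with prediction $B$, and call the resulting version $V_0$.

\subsubsection*{Part 1: Building the checkpoints}
Put $r=\lceil N^{1/L}\rceil$ and number the incoming updates $1,2,\dots$. Let $y_s(x)$ be the number of occurrences of $x$ among the first $s$ updates, modulo $\ord(x)$. We keep a log of the updates and store $y_s$ persistently.

For each level $0\le\ell<L$ and each positive multiple $s$ of $r^\ell$, we build a version $V(\ell,s)$ whose history has the counts $y_s$ modulo the orders. The work is spread evenly over the updates $s,\dots,s+r^\ell-1$. Put $V(\ell,0)=V_0$.
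\begin{enumerate}
\item If $\ell=L-1$, copy $V_0$ and apply each update $x$ exactly $y_s(x)$ times. This takes at most $CN\le Cr^{\ell+1}$ applications.
\item If $\ell<L-1$, let $s'$ be the largest multiple of $r^{\ell+1}$ with $0\le s'\le s-r^{\ell+1}$, or $0$ if there is none. Then $s-s'<2r^{\ell+1}$, and $V(\ell+1,s')$ was finished before update $s$. Copy it and scan the updates $s'+1,\dots,s$. Apply each $x$ as many times as it occurs there, modulo $\ord(x)$. This takes fewer than $2r^{\ell+1}$ applications.
\end{enumerate}
The version $V(0,s)$ is finished during update $s$. A query that follows update $s$ is run on a copy of $V(0,s)$, which is then discarded.

\subsubsection*{Part 2: Correctness and running time}
Each of the two constructions adds at most $C-1$ copies of any update to the history. So the history of $V(\ell,s)$ contains each update at most $(L-\ell)(C-1)$ times, and contains no query. Every history, even with one query appended, is therefore an ordering of a sub-multiset of $B$. By Lemma~\ref{lem:block}, $\cA$ is correct on it and meets its worst-case bounds. Since $\cP$ is cyclic, the answer on $V(0,s)$ is the answer after the first $s$ true updates.

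Each level runs one construction at a time and performs $O(r)$ applications and dictionary operations per incoming update. Finally, $r\le2N^{1/L}$.
\end{proof}

The choice $L=\lceil\log_2N\rceil$ gives delay $O(N\log N)$ with polylogarithmic overhead. A constant $L$ gives delay $O(N)$ with overhead $\tO(N^{1/L})$, which any fixed polynomial saving absorbs once $L$ is large enough. A local reduction uses at most $u+q$ distinct requests, and the proof needs only the updates on the menu to be cyclic. So we recover the worst-case form of the fully dynamic theorem of~\cite{HSSY}, up to the constant factor in the delay.

\section{Linkable Problems: Lower Bounds from Arbitrary Edge Updates}\label{sec:link}

We now consider graph problems under edge flips with a single query, such as ``does $s$ reach $t$?'' or ``what is the size of a maximum matching?''.

\subsection{Linkable Dynamic Problems}

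\begin{definition}[Terminal Algorithm]
A \textbf{$k$-terminal algorithm} preprocesses a graph $G$ with at most $k$ marked vertices, the terminals. It receives no prediction. An update inserts an arbitrary edge between two terminals, or deletes a previously inserted edge. At most $k$ inserted edges are present at any time. They may be parallel to other edges.
\end{definition}

We use two kinds of gadgets, each placed between two vertices and allowed to have private vertices. A \emph{link} has constant size. It is \emph{on} if all its edges are present and \emph{off} if none is. A \emph{slot} has size $\tO(1)$. It is \emph{empty} if none of its edges is present. For every admissible weight, a subset of its edges, computable in $\tO(1)$ time, \emph{imitates} an edge of that weight.

\begin{definition}[Linkable Problem]\label{def:link}
A graph problem is \textbf{linkable} if it has links and slots with the following property. Let $H$ consist of a graph $G$, some new \emph{nodes}, links that are on or off, and slots that are empty or imitate an edge. Suppose the links that are on form a forest on the vertices of $G$ and the nodes, and every tree contains exactly one vertex of $G$. Contract each tree, replace each nonempty slot by the edge it imitates, and delete all private vertices. Then the answer for the resulting graph is computable in constant time from the answer for $H$ and the number of nodes.
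\end{definition}

For reachability, a link is a pair of opposite arcs and a slot is a single arc.

\begin{theorem}\label{thm:link}
Let $\cP$ be linkable. For every $k$ there is a $d=\tO(k)$ with the following property. Suppose $\cP$ has a $d$-delay algorithm $\cA$, with update time $U$ and query time $Q$, on graphs with $n+\tO(k)$ vertices and $m+\tO(k)$ edges. Then $\cP$ has a $k$-terminal algorithm for graphs $G$ with $n$ vertices and $m$ edges. Its update and query times are
\begin{enumerate}
\item worst-case $\tO(U)$ and $\tO(Q)$, if the bounds of $\cA$ are worst-case;
\item amortized $\tO(U)$ and $\tO(U+Q)$, if the bounds of $\cA$ are amortized.
\end{enumerate}
\end{theorem}

The proof has three parts. Part 1 describes the network. Part 2 uses it to simulate $O(k)$ arbitrary updates while flipping each edge of a fixed set at most twice. Part 3 handles long sequences.

\subsubsection*{Part 1: A nonblocking network}

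The construction and counting argument below are Cantor's~\cite{Cantor}. We include a proof because we need to find the paths quickly.

\begin{lemma}\label{lem:network}
Let $K=2^\lambda$ with $\lambda\ge1$. There is a graph with $K$ inputs, $K$ outputs and $O(K\lambda^2)$ inner nodes and edges, with the following property. Suppose input-output pairs arrive online, with no input or output repeated. Then each pair can be joined, in deterministic time $O(\lambda^2)$, by a path of $O(\lambda)$ inner nodes that avoids all earlier paths.
\end{lemma}
\begin{proof}
Name the inputs and the outputs by strings in $\{0,1\}^\lambda$. The inner nodes are the tuples $(c,\sigma,\ell,w)$ with $c\in[2\lambda]$, $\sigma\in\{\mathrm{in},\mathrm{out}\}$, $0\le\ell\le\lambda$ and $w\in\{0,1\}^\lambda$. Join $(c,\sigma,\ell-1,w)$ to $(c,\sigma,\ell,w')$ if $w$ and $w'$ agree outside bit $\ell$. Join $(c,\mathrm{in},\lambda,w)$ to $(c,\mathrm{out},\lambda,w)$. Join input $x$ to every $(c,\mathrm{in},0,x)$ and output $y$ to every $(c,\mathrm{out},0,y)$.

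For a pair $(x,y)$, each choice of $c$ and $z\in\{0,1\}^\lambda$ gives a path through
\[
(c,\mathrm{in},\ell,z_{\le\ell}\,x_{>\ell})\ \text{ for }\ell=0,\dots,\lambda,\qquad\text{then}\qquad
(c,\mathrm{out},\ell,z_{\le\ell}\,y_{>\ell})\ \text{ for }\ell=\lambda,\dots,0 .
\]
Choose $(c,z)$ uniformly at random. An earlier path can meet this path on the input side at level $\ell$ only if its input $x'$ satisfies $x'_{>\ell}=x_{>\ell}$. There are at most $2^\ell-1$ such paths, and each is met there with probability $2^{-\ell}/(2\lambda)$. The output side is symmetric. So the expected number of occupied nodes on the path is at most
\[
2\sum_{\ell=1}^{\lambda}\frac{2^\ell-1}{2^\ell\cdot2\lambda}<1 .
\]

We find a free path by the method of conditional expectations. For all $c$, $\sigma$ and $j\le\ell$, keep the number of occupied nodes $(c,\sigma,\ell,w)$ with each given value of $(w_{\le j},w_{>\ell})$. Given $c$ and $z_{\le j}$, the expected number of occupied nodes is a weighted sum of $O(\lambda)$ of these counters. Hence we can fix $c$, and then the bits of $z$, in time $O(\lambda^2)$ while keeping the expectation below $1$. The new path changes $O(\lambda^2)$ counters.
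\end{proof}

\subsubsection*{Part 2: Simulating one phase}

We build a \emph{host graph} from $G$. Add $3k$ slots, each between two new nodes called its \emph{ports}. Add the network of Lemma~\ref{lem:network}, where $K$ is the least power of two with $K\ge7k$. Identify the terminals and ports with distinct inputs, and identify the ports also with distinct outputs. Discard the remaining inputs and outputs, and replace every network edge by a link. Finally add a node $v^*$, linked permanently to some vertex of $G$, and join every other node to $v^*$ by a \emph{parking link}.

Initially the parking links are on, the network links are off and the slots are empty. Call the edges of all these gadgets \emph{switches}. There are $\tO(k)$ switches.

\begin{lemma}\label{lem:phase}
Starting from the initial host graph, any sequence of terminal updates with at most $3k$ insertions can be simulated online with $\tO(1)$ flips and $\tO(1)$ time per update. No switch is flipped more than twice. After each update, one query to the host graph determines the answer for the current graph.
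\end{lemma}
\begin{proof}
Each terminal $a$ has a representative $\rep(a)$, initially $a$ itself. To insert an edge $(a,b)$, take an unused slot, with ports $p$ and $p'$. Find a network path from input $\rep(a)$ to output $p$. Turn off the parking links of $p$ and of the inner nodes of the path, turn on the links of the path, and set $\rep(a)=p$. Do the same for $b$ and $p'$. Then let the slot imitate the edge. To delete the edge, empty its slot and leave the paths in place.

Each output is used once. Each input is used at most once, because it then ceases to be a representative. So Lemma~\ref{lem:network} applies. A routing step detaches some leaves from $v^*$ and hangs them, as a path, from the tree containing $a$. The links that are on therefore always form a forest as in Definition~\ref{def:link}, and contracting it yields $G$ with the current inserted edges. An edge of a link is flipped at most once, and an edge of a slot at most twice.
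\end{proof}

\subsubsection*{Part 3: Proof of Theorem~\ref{thm:link}}

Let $d$ be $k$ plus twice the number of switches. For $1\le g\le k$, let the block $B_g$ contain two flips of each switch and $g$ queries. Then $|B_g|\le d$.

\paragraph{Worst-case bounds.}
Preprocess $\cA$ on the host graph with prediction $B_1$. Keep the current set of inserted edges persistently, and treat the state of the simulation in Lemma~\ref{lem:phase} as part of a version.

Phase $j\ge0$ starts after update $jk$, from a copy of the initial version. It inserts the at most $k$ edges present at that moment and then replays the later updates, performing up to two such operations per incoming update. It has caught up by update $(j+1)k$. From then until update $(j+2)k$ it answers the queries, each on a copy that is discarded. Phase $0$ is up to date from the start and also answers the earlier queries.

At most two phases run at a time, and each makes at most $3k$ insertions. By Lemma~\ref{lem:phase}, every history is an ordering of a sub-multiset of $B_1$. Lemma~\ref{lem:block} gives the claim.

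\paragraph{Amortized bounds.}
Here we use a single run of $\cA$ and no versions. Put $g=\min\{k,\lceil kU/Q\rceil\}$. For a sequence of at most $T$ requests, predict $T+1$ copies of $B_g$.

While no phase is open, updates are only recorded. When a query arrives, we open a phase: we insert the current edges by Lemma~\ref{lem:phase}, answer the query, and simulate further requests as they come. We close the phase once it has handled $k$ further updates or $g$ queries in total. To close it, we flip every switch until it has been flipped twice in this phase, and ask dummy queries until there have been $g$ queries. The host graph is then back in its initial state, and we reset the routing tables in time $\tO(k)$.

Each closed phase is a permutation of $B_g$, so Lemma~\ref{lem:block} applies. Since $gQ\le kU+Q$, the amortized cost of a closed phase is $\tO(kU)+Q$. Charge $Q$ to the query that opened it. If the phase handled $k$ updates, charge $\tO(U)$ to each of them. Otherwise it handled $g$ queries, and we charge each of them $\tO(kU/g)=\tO(U+Q)$. A final open phase costs $\tO(kU)$ plus $Q$ per query, and the start-up allowance of $\cA$ is $dU=\tO(kU)$. Both fit within the claimed bounds. \qed

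\subsection{A Superlinear Lower Bound for Reachability}

The \emph{uMv-hinted uMv} problem~\cite[Definition~5.11]{BNS} has parameters $t_1=h^{\tau_1}$ and $t_2=h^{\tau_2}$, with $0<\tau_1,\tau_2<1$. Phase 1 allows polynomial time on Boolean matrices $X,Y,Z$ of dimensions $h\times t_1$, $h\times h$ and $t_2\times h$. Phase 2 reveals $I\in[h]^{t_1}$ and Phase 3 reveals $J\in[h]^{t_2}$. Phase 4 reveals $i,j\in[h]$ and asks for $(XY_{I,J}Z)_{ij}$, where $Y_{I,J}$ has entries $Y_{I_a,J_b}$.

Conjecture~5.12 of~\cite{BNS} says that Phases 2, 3 and 4 cannot simultaneously be polynomially faster than $h^{\omega(1,\tau_1,1)}$, $h^{\omega(\tau_2,\tau_1,1)}$ and $h^{\tau_1+\tau_2}$. Here $\omega(\cdot,\cdot,\cdot)$ is the rectangular matrix multiplication exponent.

\begin{corollary}\label{cor:hinted}
Suppose $st$-reachability has $d$-delay algorithms with worst-case time $\tO(d^\theta)$ per request on graphs with $\tO(d)$ vertices. Then Phases 2, 3 and 4 can be performed in times $\tO(h^{\tau_1+\theta})$, $\tO(h^{\tau_2+\theta})$ and $\tO(h^\theta)$. In particular, the conjecture at $(\tau_1,\tau_2)=(3/4,1/2)$ implies $\theta\ge5/4$. The same holds for $st$-distance, maximum flow and bipartite matching.
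\end{corollary}
\begin{proof}
We use the layered reduction of~\cite{BNS}. Take vertices $s,t$ and six layers of sizes $h,t_1,h,h,t_2,h$. Encode $X$ by arcs from layer 1 to layer 2, $Y$ from layer 3 to layer 4, and $Z$ from layer 5 to layer 6. Mark all $O(h)$ vertices as terminals and apply Theorem~\ref{thm:link}.

In Phase 2 insert the arcs $a\to I_a$ from layer 2 to layer 3. In Phase 3 insert the arcs $J_b\to b$ from layer 4 to layer 5. In Phase 4 join $s$ to vertex $i$ of layer 1, join vertex $j$ of layer 6 to $t$, and query. The answer is $(XY_{I,J}Z)_{ij}$.

At $(3/4,1/2)$ the conjectured exponents are at least $2$, $7/4$ and $5/4$. Any $\theta<5/4$ beats all three.

Distances and flows decide reachability directly. For matching we use the reduction of~\cite{AV14}. Split each $v\ne s,t$ into adjacent vertices $v_{\rm in},v_{\rm out}$, keep only $s_{\rm out}$ and $t_{\rm in}$, and represent an arc $(v,w)$ by the edge $v_{\rm out}w_{\rm in}$. A perfect matching exists exactly when $s$ reaches $t$, and flips correspond to flips.
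\end{proof}

The network is needed here. Phase 2 selects its arcs from $h^{7/4}$ candidates, so a prediction that lists them all would give only $d^{5/7}$.

The hinted conjecture deserves caution. Alman and Vassilevska Williams~\cite{AV26} refuted it for $\tau_1<0.1204\,\tau_2$, and the thin range was widened in~\cite{Maj}. Our choice $\tau_1=1.5\,\tau_2$ is far outside that range. Further progress on dynamic matrix inversion is reported in~\cite[Section~1]{AASW}, and we have not examined its effect on the exponents in Table~\ref{tab}. The equivalences do not depend on those exponents.

\section{Further Linkable Problems}\label{sec:examples}

\paragraph{Reachability and Strong Connectivity}
A link is a pair of opposite arcs and a slot is one arc. Contracting a strongly connected set changes neither answer.

\paragraph{Shortest Paths}
The graph is directed or undirected and has nonnegative integer lengths. A link has length $0$ in both directions. A slot is a chain of $O(\log n)$ stages, where stage $b$ offers two two-edge routes, of total lengths $0$ and $2^b$. Selecting the routes by binary digits imitates any admissible length. Contraction preserves the $st$-distance.

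\paragraph{Maximum $(s,t)$ Flow}
A link has, in both directions, a capacity larger than the total capacity of $G$ and any $k$ inserted edges. No minimum cut separates its ends, so contraction preserves the flow value. A slot consists of parallel two-edge routes of capacities $1,2,4,\dots$.

\paragraph{Maximum Cardinality Matching}
A slot is one edge. A link between $x$ and $y$ is a path $x,w,y$ through a private vertex $w$. Contracting it lowers the maximum matching size by exactly one, which is the degree-two rule of Karp and Sipser~\cite{KS}. Indeed, some maximum matching covers $w$, and removing its edge at $w$ leaves a matching of the contracted graph. Conversely, a matching of the contracted graph leaves $x$ or $y$ free to be matched to $w$. So the two answers in Definition~\ref{def:link} differ by the number of links that are on, which is the number of nodes.

To keep a bipartite graph bipartite, use a separate network and parking node for each side, and give each slot one port in each network.

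\section{Dynamic Algorithms with Bounded Delay Predictions}\label{sec:alg}

It remains to reverse the reductions. The following theorem is a general form of the window argument that~\cite{HSSY} applies to individual problems. The algorithm is given $d$.

\begin{theorem}\label{thm:converse}
Let $d\ge1$. Suppose a cyclic problem has a $3d$-menu algorithm with worst-case update time $U$ and query time $Q$. Then it has a $d$-delay algorithm with worst-case times $\tO(U)$ and $\tO(Q)$. For amortized bounds, the times are $\tO(U)$ and $\tO(U+Q)$.
\end{theorem}
\begin{proof}
If $\rho_t$ is the $i$-th true occurrence of a request, let $\pi(t)$ be the position of its $i$-th predicted occurrence. This is computable online by a dictionary lookup. The first $i$ true occurrences can be matched to distinct predicted positions that are at most $t+d$, so $\pi(t)\le t+d$. By symmetry, $t\le\pi(t)+d$.

For each $j\ge-1$, preprocess a copy of the menu algorithm. Its instance is the one reached after the predicted positions up to $jd$. Its menu consists of the requests predicted at positions in $(jd,(j+3)d]$. Forward an update $\rho_t$ to the at most three copies with $\pi(t)\in(jd,(j+3)d]$. Send a query at time $t\in((j+1)d,(j+2)d]$ to copy $j$.

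At such a time, all requests with predicted position at most $jd$ have arrived, and none with predicted position above $(j+3)d$ has. So copy $j$ has accounted for exactly the true updates, which suffices for a cyclic problem. The query is on its menu because $|\pi(t)-t|\le d$.

For amortized bounds, a prefix of length $t$ touches $O(t/d+1)$ copies, and each has a start-up allowance of $3dU$.
\end{proof}

\begin{corollary}\label{cor:exact}
For a graph problem with a single query, a $6d$-terminal algorithm yields a $d$-delay algorithm, with the time bounds of Theorem~\ref{thm:converse} up to constant factors. Moreover, for all constants $\alpha,\beta\ge0$, the following statements about $st$-reachability are equivalent.
\begin{enumerate}
\item For all $n$ and $d$, there is a $d$-delay algorithm on $n$-vertex graphs with worst-case update time $\tO(d^\alpha)$ and query time $\tO(d^\beta)$.
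\item For all $k$, there is a $k$-terminal algorithm on $k$-vertex graphs with worst-case update time $\tO(k^\alpha)$ and query time $\tO(k^\beta)$.
\end{enumerate}
If $\beta\ge\alpha$, the equivalence also holds for amortized times.
\end{corollary}
\begin{proof}
Given a menu of size $3d$, remove its edges from the graph and mark their at most $6d$ endpoints. During preprocessing, reinsert those edges that were initially present. Every flip is now a terminal update, so Theorem~\ref{thm:converse} applies.

For reachability, keep only $s$, $t$ and the terminals. Join two of them by an arc if the first reaches the second without using menu edges. Every $st$-path splits into menu edges and such subpaths, so this graph on at most $6d+2$ vertices gives the same answers. Each copy in Theorem~\ref{thm:converse} serves only $O(d)$ requests. Thus (2) implies (1). Theorem~\ref{thm:link} with $n=k$ shows that (1) implies (2).
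\end{proof}

The same proof works for $st$-distance if the new arcs carry distances. Here we take $d=n^{\Omega(1)}$, so that these lengths are polynomial in $d$.

\begin{theorem}\label{thm:upper}
Transitive closure and maximum matching size have Monte Carlo $d$-delay algorithms with worst-case time $\tO(d^{1.407})$ per request.
\end{theorem}
\begin{proof}
By~\cite{BNS}, $st$-reachability in a $k$-vertex graph under edge updates, and the rank of a $k\times k$ matrix under entry updates, can be maintained by Monte Carlo algorithms in worst-case time $\tO(k^{1.407})$. Here the matrix is over a prime field with $O(\log n)$-bit elements. By Theorem~\ref{thm:converse}, it suffices to handle a menu of size $3d$.

For transitive closure, compress the graph as in Corollary~\ref{cor:exact}, keeping the endpoints of the queries on the menu as well. Answer a query $(a,b)$ by temporarily joining a new source to $a$, and $b$ to a new sink.

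For matching, fill the Tutte matrix with random elements of a prime field of sufficiently large polynomial size. With high probability its rank is twice the matching size~\cite{Lov}. Let $S$ be the set of endpoints of menu edges. Flips change only entries in $S\times S$.

During preprocessing, while there is a nonzero entry whose row and column both lie outside $S$, pivot on it and delete its row and column. This lowers the rank by one and changes the other entries by amounts that do not depend on the $S\times S$ block. Afterwards, the rows outside $S$ are supported on the columns in $S$, so we may keep a basis of at most $|S|$ of them. Do the same for the columns. The remaining matrix has $O(d)$ rows and columns, and a flip changes two of its entries.
\end{proof}

\appendix
\section{Amortized Bounds for General Cyclic Problems}\label{sec:amortized}

We show that Theorem~\ref{thm:menu} cannot be extended to amortized time. In the problem below, hard sequences flip a small set of bits very often, and a prediction can reserve that many flips for only polynomially many of the possible sets.

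We use the theorem of Guruswami and Sudan~\cite{GS}. Given $h$ distinct points of $F\times F$, for a finite field $F$, one can list in time polynomial in $h$ and $|F|$ all polynomials of degree at most $k$ whose graph contains more than $\sqrt{kh}$ of the points.

\begin{theorem}
There is a $2$-cyclic problem with $N$ possible requests such that:
\begin{enumerate}
\item under the OMv conjecture, no $N$-menu algorithm has amortized time $O(N^{1/12-\eps})$ per request, for any constant $\eps>0$;
\item for $d=\Theta(N^{5/4})$, it has a $d$-delay algorithm with amortized time $\tO(1)$ per request.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\lambda$ be a multiple of $6$, and put $p=2^\lambda$, $k=p^{1/6}$ and $F=\mathbb F_p$. Split $F$ into parts $F_1,\dots,F_\lambda$, each of size at least $p/(2\lambda)$. For $v\in\{0,1\}^k$, let $f_v$ be the polynomial of degree less than $k$ with coefficient vector $v$.

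An instance consists of a fixed Boolean matrix $M$ with $k$ columns and rows indexed by $\{0,1\}^\lambda\times[p]$, an array $R$ of $k$ blocks of $p^2/k$ bits, and a bit table $Z$ indexed by $F\times F$. An update flips one bit of $R$ or $Z$. The state \emph{encodes} $(v,i)\in\{0,1\}^k\times\{0,1\}^\lambda$ if every bit in block $a$ of $R$ equals $v_a$, for all $a$, and
\[
Z[\alpha,f_v(\alpha)]=i_b\qquad\text{for all $b\in[\lambda]$ and }\alpha\in F_b .
\]
Query $j\in[p]$ returns $(Mv)_{(i,j)}$ if the state encodes $(v,i)$, and returns $0$ if it encodes no pair. There are $N=2p^2+p$ requests.

\paragraph{Lower bound.}
To compute $Mv$, write $v$ into $R$. Then, for each of the $p$ values of $i$, make at most $p$ flips in $Z$ and ask all $p$ queries. This takes $O(p^2)$ requests. The matrix has dimensions $k^{12}\times k$ and $k=\Theta(N^{1/12})$, so (1) follows from Theorem~\ref{thm:omv}.

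\paragraph{Preprocessing.}
Let $d=p^{5/2}$ and cut the true sequence into windows of $d$ requests. The requests of a window form a sub-multiset of the at most $3d$ requests predicted within distance $d$ of it. Call a cell of $Z$ \emph{heavy} for the window if its flip occurs more than $\mu=50\lambda^2k\sqrt p$ times among these predicted requests, and \emph{light} otherwise. The number $h$ of heavy cells is at most $3d/\mu<p^2/(16\lambda^2k)$, so $\sqrt{kh}<p/(4\lambda)$.

For each window we can therefore list, in polynomial time, all $v$ such that the graph of $f_v$ contains at least $p/(4\lambda)$ heavy cells. We store $Mv$ for every listed $v$ in a trie.

\paragraph{Serving requests.}
Counters for the blocks of $R$ tell us in constant time whether all blocks are constant, and whether they spell the vector loaded last. Suppose a query finds all blocks constant, spelling $v$. If $v$ is not the vector loaded last, or nothing has been loaded in this window, we \emph{load} $v$. That is, we tabulate $f_v$, look up $v$ in the trie, and count the ones among the cells $Z[\alpha,f_v(\alpha)]$, $\alpha\in F_b$, for each $b$. This takes time $\tO(pk)$, and the counts are then maintained in constant time per flip.

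Each query can now decide in time $O(\lambda)$ whether the state encodes a pair $(v,i)$, and find $i$. If $v$ is listed, we look up the answer. Otherwise we keep the $p$ entries $(Mv)_{(i,\cdot)}$. We compute them in time $O(pk)$ when they are first needed after a load, and again whenever a query needs a different $i$.

\paragraph{Running time.}
Changing $v$ takes at least $p^2/k$ flips, so a window has at most $1+k\sqrt p$ loads. Fix a load of an unlisted $v$. Between two queries that need different values of $i$, all cells of the graph of $f_v$ over some part $F_b$ were flipped. At least $p/(4\lambda)$ of these cells are light. The window contains at most $p\mu$ flips of light cells on this graph, so the load is followed by at most $1+4\lambda\mu$ computations of $p$ entries. Loads and these computations thus cost
\[
\tO\bigl(k\sqrt p\cdot k\sqrt p\cdot pk\bigr)=\tO(k^3p^2)=\tO(d)
\]
per window. All other work is $\tO(1)$ per request, which proves (2).
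\end{proof}

\end{document}
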